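\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,microtype,cite}
\usepackage{a4}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Zon}{\mathscr{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}

\title{A short proof that deep integer points\\
of the degree-sequence polytope are degree sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{degree-sequence polytope} $\Zon^d$ is the convex hull of the degree
sequences of hypergraphs on $d$ vertices. Bach, Eisenbrand and Pinchasi proved
that an integer point of $\Zon^d$ is a degree sequence as soon as it is farther
than $\sqrt d\,(d+1)^2$ from the boundary. We give a one-page proof from first
principles, which also lowers the threshold to $\sqrt d\,(d+1)/4$. The idea is
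to choose the number of hyperedges first. After that, the degrees can be
corrected one at a time, independently of each other. It follows that only an
exponentially small fraction of the integer points of $\Zon^d$ are too close to
the boundary, and that each of the others can be realized in time $2^{O(d)}$.
\end{abstract}

\section{Introduction}

A \emph{hypergraph} on the vertices $1,\dots,d$ is a family of distinct subsets
of $\{1,\dots,d\}$, called \emph{hyperedges}. The empty set is allowed as a
hyperedge. The \emph{degree sequence} of a hypergraph is the vector whose $i$-th
entry counts the hyperedges that contain~$i$. The \emph{degree-sequence problem}
is the following task.
\begin{quote}
Decide whether some hypergraph has a given vector $b\in\mathbb Z^d$ as its
degree sequence.
\end{quote}
The problem is $\mathrm{NP}$-hard, and dynamic programming solves it in time
$2^{O(d^2)}$, see~\cite{BEP}. Its linear relaxation, which can be solved in time
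$2^{O(d)}$, asks whether $b$ lies in the convex hull $\Zon^d$ of the degree
sequences, the \emph{degree-sequence polytope}.

Bach, Eisenbrand and Pinchasi~\cite{BEP} showed that the relaxation can give the
wrong answer if $d\geq 98$. Their main theorem~\cite[Theorem~1]{BEP} says that
this happens only near the boundary: every integer point of $\Zon^d$ at
Euclidean distance more than $\sqrt d\,(d+1)^2$ from the boundary is a degree
sequence.

\subsection*{Contributions of this paper}

\textbf{Our main contribution} is a short proof of this theorem, with the
smaller distance $\sqrt d\,(d+1)/4$ (Theorem~\ref{thm:deep}).

As in~\cite{BEP}, we round a fractional hypergraph and then repair its degrees.
The repair in~\cite{BEP} distinguishes four cases, according to how the entries
of $b$ compare with $2^{d-2}$. It combines four kinds of moves, two of which
change all degrees at once. These have to be balanced against each other, and
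the degree sum has to be adjusted modulo $d+1$.

We use one kind of move, which changes one degree: in a hypergraph with $m$
hyperedges, any degree can be moved towards $m/2$. So it is enough to find a
hypergraph whose degrees overshoot $b$, as seen from $m/2$. There is an apparent
circularity here, since the direction of the overshoot depends on $m$, and $m$
depends on the hypergraph. The new step is a discrete intermediate value
argument that resolves it.

Section~\ref{sec:count} recovers the consequences drawn in~\cite{BEP}.
\begin{itemize}
\item[-] Apart from an $O(d^{5/2}/2^{d})$ fraction, the integer points of
$\Zon^d$ are degree sequences for which a hypergraph can be found in time
$2^{O(d)}$ (Theorem~\ref{thm:fraction}).
\item[-] If our elementary rounding is replaced by Spencer's~\cite{Spencer}, the
same proof gives the distance $O(d)$ and the fraction $O(d^2/2^d)$
(Proposition~\ref{prop:spencer}). This is the fraction stated in~\cite{BEP}.
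Spencer's theorem is not used anywhere else.
\end{itemize}

\subsection*{Related results}

For graphs, degree sequences are described by linear inequalities and a parity
condition, by the theorem of Erd\H{o}s and Gallai~\cite{EG}. For $k$-uniform
hypergraphs with $k\geq3$, Liu~\cite{Liu} ruled out any description as the
intersection of a lattice with a polytope, and Deza et al.~\cite{DLMO} proved
that recognition is $\mathrm{NP}$-complete. Rounding and repairing a point deep
inside a zonotope is also a theme of recent work on integer programming, see
Chen, Mao and Zhang~\cite{CMZ} and the references there. That work treats a
fixed number of constraints, and its repair rests on an additive structure
theorem. We know of no earlier proof of the theorem of~\cite{BEP} other than the
original one.

We claim no novelty for our two tools. The move in Lemma~\ref{lem:move} is a
single step of the classical compression of set systems, as used for example by
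Frankl~\cite{Frankl}. For the resulting monotonicity of degree sequences with a
fixed number of hyperedges, see Sahakyan~\cite{Sahakyan}. Rounding a vertex of a
linear program, as in Lemma~\ref{lem:round}, is standard in discrepancy
theory~\cite{BeckFiala}. The idea of applying such a rounding to a corner of a
cube around $b$, rather than to $b$ itself, comes from~\cite{BEP}.

\section{Deep integer points are degree sequences}
\label{sec:deep}

Let $C_d=\{0,1\}^d$, and identify each subset of $\{1,\dots,d\}$ with its
characteristic vector in $C_d$. Let $A$ be the matrix that has every element of
$C_d$ as a column, including the zero vector. The degree sequences are the
vectors $Az$ with $z\in\{0,1\}^{C_d}$, and therefore
\[
  \Zon^d=\{Ax : x\in[0,1]^{C_d}\}.
\]
The \emph{mass} of $x$ is $|x|=\sum_{v\in C_d}x_v$. For a $0/1$-vector this is
the number of hyperedges, where the empty hyperedge counts like any other. We
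call a point $b\in\mathbb Z^d$ \emph{$r$-deep} if $b+[-r,r]^d\subseteq\Zon^d$.

\begin{theorem}\label{thm:deep}
For $r=(d+1)/4$, every $r$-deep point is a degree sequence. In particular, so is
every integer point of $\Zon^d$ at distance at least $\sqrt d\,(d+1)/4$ from the
boundary.
\end{theorem}

The second statement follows from the first, because the cube $b+[-r,r]^d$ lies
in the ball of radius $r\sqrt d$ around $b$.

\subsection{Two preliminary tools}

The first tool moves degrees towards half the number of hyperedges.

\begin{lemma}\label{lem:move}
Let $q$ be the degree sequence of a hypergraph with $m$ hyperedges. Suppose that
$b\in\mathbb Z^d$ satisfies, for every $i$,
\begin{equation}\label{eq:overshoot}
  q_i\geq b_i \ \text{ if } 2b_i>m,
  \qquad\qquad
  q_i\leq b_i \ \text{ if } 2b_i<m.
\end{equation}
Then $b$ is a degree sequence.
\end{lemma}

\begin{proof}
Suppose that $q_i>b_i$. By~\eqref{eq:overshoot} we have $q_i>b_i\geq m/2$, so
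more hyperedges contain $i$ than miss $i$. Hence there is a hyperedge $e\ni i$
for which $e\setminus\{i\}$ is not a hyperedge. Replacing $e$ by
$e\setminus\{i\}$ lowers $q_i$ by one. Likewise, if $q_i<b_i$, then $q_i<m/2$,
and we can raise $q_i$ by one by adding $i$ to a hyperedge. Such a move
preserves $m$, the other degrees, and~\eqref{eq:overshoot}. After $\|q-b\|_1$
moves we reach $b$.
\end{proof}

The second tool rounds a fractional hypergraph without changing its mass.

\begin{lemma}\label{lem:round}
If $x\in[0,1]^{C_d}$ has integer mass $m$, then there is a hypergraph with $m$
hyperedges whose degree sequence $q$ satisfies $\|q-Ax\|_\infty\leq (d+1)/4$.
\end{lemma}

\begin{proof}
We may replace $x$ by a vertex of the polytope
$\{x'\in[0,1]^{C_d} : Ax'=Ax,\ |x'|=m\}$. As there are only $d+1$ equations, $x$
then has $n\leq d+1$ fractional entries. We may assume that $n>0$. The sum of
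these entries is an integer $s\leq n$. Round the $s$ largest of them up and the
others down, and call the result $z$.

Then $|z|=m$, so the total increase $t$ equals the total decrease. The $s$
largest fractional entries have average at least $s/n$, which gives
$t\leq s(1-s/n)\leq n/4$. Since $A$ is a $0/1$-matrix, each entry of $Az-Ax$ is
a difference of two numbers in $[0,t]$. Thus $q=Az$ is as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:deep}}

\begin{proof}
Let $b$ be $r$-deep. The corners of the cube $b+[-r,r]^d$ lie in $\Zon^d$, so
for every integer $k$ there is an $x^k\in[0,1]^{C_d}$ with
\begin{equation}\label{eq:corner}
  (Ax^k)_i=
  \begin{cases}
    b_i+r & \text{if } 2b_i>k,\\
    b_i-r & \text{if } 2b_i\leq k.
  \end{cases}
\end{equation}
The entry of $x^k$ at the zero column has no effect on $Ax^k$. We choose it in
$[0,1]$ so that $|x^k|$ is an integer.

The inequality $|x^k|\leq k$ fails for $k<0$ and holds for $k=2^d$. Let $m$ be
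the least $k$ for which it holds. Since the masses are integers,
\[
  |x^m|\leq m\leq |x^{m-1}|.
\]
Hence some convex combination $x$ of $x^{m-1}$ and $x^m$ has mass exactly $m$.
The right-hand side of~\eqref{eq:corner} is the same for $k=m-1$ and $k=m$
unless $2b_i=m$, and so
\[
  (Ax)_i=b_i+r \ \text{ if } 2b_i>m,
  \qquad\qquad
  (Ax)_i=b_i-r \ \text{ if } 2b_i<m.
\]
Lemma~\ref{lem:round} gives a hypergraph with $m$ hyperedges whose degree
sequence $q$ satisfies $\|q-Ax\|_\infty\leq r$. Then~\eqref{eq:overshoot} holds,
and $b$ is a degree sequence by Lemma~\ref{lem:move}.
\end{proof}

\section{Almost all integer points are deep}
\label{sec:count}

We count the deep points by a standard comparison of volumes.\footnote{We give
the count in full because the brief estimate in the May 2023 version
of~\cite{BEP} takes the inradius of $\Zon^d$ to be of order $2^d\sqrt d$, while
$\Zon^d\subseteq[0,2^{d-1}]^d$ bounds it by $2^{d-2}$. Only the polynomial
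factor is affected. For the value $r=(d+1)^2$ used there, Lemma~\ref{lem:count}
gives the fraction $O(d^{7/2}/2^d)$.}
For this we need a large cube inside $\Zon^d$. Put
\[
  Q=[-1,1]^d,\qquad c=(2^{d-2},\dots,2^{d-2}),\qquad
  R=\frac12\binom{d-1}{\lfloor d/2\rfloor}
   =\Theta\Bigl(\frac{2^d}{\sqrt d}\Bigr).
\]

\begin{observation}\label{obs:cube}
The cube $c+RQ$ is contained in $\Zon^d$.
\end{observation}

\begin{proof}
Let $x_v$ be $1$, $\frac12$ or $0$ according as $v$ has more than, exactly, or
fewer than $d/2$ ones. Complementary sets have total weight one, so
$|x|=2^{d-1}$. Writing $e_i$ for the $i$-th unit vector, we have
\[
  2(Ax)_i-|x|=\sum_{v:\,v_i=0}(x_{v+e_i}-x_v)=2R.
\]
Indeed, the nonzero terms are $2R$ terms equal to $1$ if $d$ is odd, and $4R$
terms equal to $\frac12$ if $d$ is even. So $(Ax)_i=2^{d-2}+R$ for all $i$.
Flipping the $i$-th bit permutes $C_d$. Permuting the entries of $x$ accordingly
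turns $(Ax)_i$ into $|x|-(Ax)_i=2^{d-2}-R$ and leaves the other entries of $Ax$
unchanged. In this way we obtain all corners of $c+RQ$.
\end{proof}

\begin{lemma}\label{lem:count}
For every $r\geq0$, at most a $d(r+1)/R$ fraction of the integer points of
$\Zon^d$ fail to be $r$-deep.
\end{lemma}

\begin{proof}
We may assume that $r+1\leq R$. The set $K=(\Zon^d-c)/R$ is convex and contains
$Q$, so $\lambda K+\mu Q\subseteq(\lambda+\mu)K$ for all $\lambda,\mu\geq0$.
Consider the tiling of $\mathbb R^d$ by the unit cubes $b+\frac12Q$ with
$b\in\mathbb Z^d$.

The cubes with center in $\Zon^d=c+RK$ lie in $c+(R+\frac12)K$. The cubes with
$r$-deep center cover $c+(R-r-\frac12)K$, because if a point $y$ of this set
lies in $b+\frac12Q$, then $b+rQ\subseteq y+(r+\frac12)Q\subseteq\Zon^d$.
Comparing volumes, we see that the fraction of $r$-deep points is at least
\[
  \Bigl(\frac{R-r-1/2}{R+1/2}\Bigr)^d
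  \geq\Bigl(1-\frac{r+1}{R}\Bigr)^d
  \geq 1-\frac{d(r+1)}{R}. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:fraction}
There is an algorithm with running time $2^{O(d)}$ that finds a hypergraph with
degree sequence $b$ for all $b\in\Zon^d\cap\mathbb Z^d$ outside an
$O(d^{5/2}/2^d)$ fraction.
\end{theorem}

\begin{proof}
Let $r=(d+1)/4$. By Lemma~\ref{lem:count} it suffices to treat $r$-deep points,
and for these we follow the proof of Theorem~\ref{thm:deep}. The
systems~\eqref{eq:corner} have at most $d+1$ different right-hand sides. Solving
them, and finding the vertex in Lemma~\ref{lem:round}, are linear programming
problems of encoding length $2^{O(d)}$, and so take time
$2^{O(d)}$~\cite{Khachiyan}. The algorithm gives up if one of the systems is
infeasible. Otherwise $\|Ax-b\|_\infty\leq r$, so Lemma~\ref{lem:move} makes
$\|q-b\|_1\leq2rd$ moves. Each move is found by scanning the hyperedges.
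\end{proof}

One more linear program rejects every $b\notin\Zon^d$. So for a uniformly random
$b\in\{0,\dots,2^{d-1}\}^d$, the degree-sequence problem is decided in time
$2^{O(d)}$, except with probability at most the fraction in
Theorem~\ref{thm:fraction}.

Finally, the value of $r$ entered the proof of Theorem~\ref{thm:deep} only as
the error bound of Lemma~\ref{lem:round}. A better rounding therefore improves
both theorems. We use the following form of Spencer's theorem~\cite{Spencer},
see also~\cite{LSV}. There is an absolute constant $\kappa$ such that for every
$M\in\{0,1\}^{n\times n}$ and every $p\in[0,1]^n$, some $z\in\{0,1\}^n$
satisfies $\|Mz-Mp\|_\infty\leq\kappa\sqrt n$.

\begin{proposition}\label{prop:spencer}
Theorem~\ref{thm:deep} also holds with $r=\lceil2\kappa\sqrt{d+1}\,\rceil$ and
the distance $r\sqrt d=O(d)$. Theorem~\ref{thm:fraction} also holds with the
fraction $O(d^2/2^d)$.
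\end{proposition}

\begin{proof}
Take the vertex $x$ from the proof of Lemma~\ref{lem:round}, and choose $d+1$
columns of $A$ that include all those where $x$ is fractional. Append a row of
ones to these columns to get a square matrix $M$, and round the corresponding
entries of $x$ by Spencer's theorem. The mass and each degree change by at most
$\kappa\sqrt{d+1}$. As $0\leq m\leq2^d$, we can restore the mass $m$ by adding
or deleting at most $\kappa\sqrt{d+1}$ hyperedges. This proves
Lemma~\ref{lem:round} with the error bound $r$, and hence
Theorem~\ref{thm:deep} for this $r$. The rounding can be found by trying all
$2^{d+1}$ candidates, and Lemma~\ref{lem:count} gives the fraction
$d(r+1)/R=O(d^2/2^d)$.
\end{proof}

\end{document}
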